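\documentclass[pra,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact order and universality classes of the finite temperature
charge density wave transition of cavity lattice bosons at arbitrary filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the charge density wave (CDW) transition of
lattice bosons in an optical cavity, in the deep Mott-insulator limit and
the grand canonical ensemble, at every temperature and filling. We prove
that the transition is continuous if and only if the fourth cumulant of the
on-site atom number is nonpositive, and that every zero of this cumulant is
a tricritical point. Every integer filling has at least two such points. At
unit filling one lies at the known end of the first-order line, near $0.395$
times the on-site energy, and another lies near $1.4$ times this energy,
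where the transition becomes first order again. At large integer filling we
obtain the lowest tricritical temperature in closed form, up to a vanishing
error. The exact fluctuation laws show that the tricritical points lie
outside the five-dimensional Ising class.
\end{abstract}
\maketitle

\section{Introduction}

Infinite-range interactions reduce the equilibrium physics of a many-body
system to the minimization of an effective potential. This does not by itself
settle the order of a transition. A Landau expansion describes the potential
only near the symmetric state, and a distant minimum can preempt the
continuous transition that the expansion predicts. The difficulty is serious
for lattice bosons, whose unbounded and discrete occupations can produce many
competing minima.

Bose gases in optical lattices inside a cavity realize this situation, and a
hysteretic transition between a Mott insulator and a charge density wave
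(CDW) has been observed in them \cite{Landig}. Their ground states have been
mapped out in detail \cite{Dogra,Himbert}. At finite temperature, He and Yi
\cite{HeYi} minimized the potential numerically for unit filling and zero
hopping. They found that the first-order line ends at $T\approx0.396U_s$,
where $U_s$ is the on-site energy and $k_B=1$, and reported a second-order
transition above it. Using fitted exponents and a Ginzburg-Landau theory with
assumed coefficients, they assigned this critical regime to the
five-dimensional (5D) Ising class. Later numerical work treated the canonical
ensemble \cite{HeYi2}, two components \cite{TwoComp} and finite hopping
\cite{Wang}. These calculations leave open what decides the order of the
transition at a general temperature and filling, and which multicritical
points can occur.

We answer both questions for the model of Ref.~\cite{HeYi}, with no cutoff on
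the occupations. The results are the following.
(i) An exact criterion. The transition is continuous if and only if the fourth
cumulant $\kappa_4$ of the on-site atom number satisfies $\kappa_4\le0$.
Wherever $\kappa_4=0$, the sixth cumulant is strictly negative
(cf.~Theorem~\ref{thm:main}). The continuous boundary therefore has no
critical end points and no multicritical points of higher order.
(ii) At least two tricritical points at every integer filling $\rho$
(cf.~Theorem~\ref{thm:fill}). In particular, the second-order line of
Ref.~\cite{HeYi} does not extend to arbitrarily high temperature. For large
$\rho$ the first-order regime reaches $T\simeq\rho U_s/2\pi$, far above the
Mott gap.
(iii) Two universality classes. The moment ratio of the order parameter tends
to $2.188\ldots$ when $\kappa_4<0$ and to exactly $2$ when $\kappa_4=0$
[cf.~Eq.~(\ref{eq:binder})]. Only the first value is that of the 5D Ising
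class.

\section{Model and effective potential in the deep Mott-insulator limit}

We consider $L$ sites divided equally between an even and an odd sublattice,
with Hamiltonian \cite{Landig,HeYi}
\begin{equation}
\hat H=\frac{U_s}{2}\sum_i\hat n_i(\hat n_i-1)-U_lL\hat\Theta^2,\qquad
\hat\Theta=\frac{\hat N_e-\hat N_o}{L}.
\end{equation}
Here $U_s,U_l>0$, and $\hat N_{e,o}$ count the atoms on the sublattices. We
work at temperature $T=1/\beta$ and chemical potential $\mu$. For $U_l=0$ the
occupations are independent, with law
\begin{equation}
p(n)\propto e^{-b(n-x)^2/2}\quad(n=0,1,\dots),\qquad
b=\beta U_s,\qquad x=\frac{\mu}{U_s}+\frac12 .
\end{equation}
Let $\kappa_j$ be the cumulants of $p$. By the filling we always mean that of
the homogeneous phase, $\rho=\kappa_1$. It is independent of $U_l$ and
strictly increasing in $\mu$, so $(T,\rho)$ and $(T,\mu)$ are equivalent
coordinates.

A Hubbard-Stratonovich transformation gives
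$Z\propto\int d\phi\,e^{-\beta L\Omega(\phi)}$ \cite{HeYi}. In terms of
$y=2\beta U_l\phi$, the potential is
\begin{equation}
\beta[\Omega(\phi)-\Omega(0)]=\frac{y^2}{2}\Big[\frac{T}{2U_l}-\chi(y)\Big],
\qquad \chi(y)=\frac{\ln M(y)}{y^2},\qquad
M(y)=\langle e^{y(n-n')}\rangle ,
\label{eq:Omega}
\end{equation}
where $n$ and $n'$ are drawn independently from $p$. For $L\to\infty$ the CDW
order parameter $\bar\phi$ is a global minimizer of $\Omega$. For small and
large $y$, respectively,
\begin{equation}
\chi=\kappa_2+\frac{\kappa_4y^2}{12}+\frac{\kappa_6y^4}{360}+O(y^6),\qquad
\chi=\frac1{2b}+\frac{x}{|y|}+O(y^{-2}).
\label{eq:chi}
\end{equation}
The second form, obtained by completing the square, shows that $Z$ is finite
for $U_l<U_s$ and that the gas collapses for $U_l>U_s$. The homogeneous phase
is the equilibrium state up to
\begin{equation}
U_c=\frac{T}{2\sup_y\chi(y)}\le U_s .
\end{equation}

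\section{Order of the CDW transition at arbitrary temperature and filling}

The order of the transition depends on where $\chi$ is largest. Our main
result reduces this global question to the sign of one number.

\begin{theorem}\label{thm:main}
Let $T>0$ and let $\mu$ be any real number.

(a) If $\kappa_4\le0$, then $\chi(y)<\kappa_2$ for all $0<|y|\le\infty$. The
CDW transition is continuous and occurs at $U_c=T/(2\kappa_2)<U_s$.

(b) If $\kappa_4=0$, then $\kappa_6<0$. The transition point is tricritical:
$\phi=0$ is the unique global minimum of $\Omega$, and the expansion about it
starts at sixth order.

(c) If $\kappa_4>0$, then $U_c<T/(2\kappa_2)$. Either $U_c<U_s$ and the
transition is first order, or the gas stays homogeneous for all $U_l<U_s$.
The first alternative holds whenever $\mu>-U_s/2$.
\end{theorem}

Part (c) follows from Eq.~(\ref{eq:chi}). If $\kappa_4>0$, then
$\sup\chi>\chi(0)$, and the supremum is attained at a finite $y\ne0$ whenever
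it exceeds $\chi(\infty)$. This is the case for $x>0$. Parts (a) and (b) are
proved in Appendices~\ref{app:proof}--\ref{app:ref}.

In probabilistic language, (a) says that $n-n'$ is strictly sub-Gaussian. The
role of this property in mean-field models goes back to Ellis and Newman
\cite{EN}. A nonpositive fourth cumulant is necessary for it, but in general
not sufficient \cite{Arbel,BCG}. The closest earlier results that we know
concern even densities whose potential has a convex derivative on the
positive axis \cite{EMN}, the three-state Blume-Capel model \cite{EOT}, and a
single truncated continuous Gaussian \cite{Barreto}. None of them covers the
law of $n-n'$. Our proof compares this law with a discrete Gaussian whose even
and odd sites carry different weights.

The phase boundary at fixed filling is now classified by the sign of
$\kappa_4$, which we analyze in Appendix~\ref{app:fill}.

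\begin{theorem}\label{thm:fill}
(a) For every real $\rho\ge1$ there is an interval of temperatures with
$\kappa_4<0$, while $\kappa_4>0$ at high temperature. For integer $\rho$ one
also has $\kappa_4>0$ at low temperature, so there are at least two
tricritical points.

(b) For $\rho=1$ there are tricritical points in $0.3939<T/U_s<0.3960$ and in
$1.36<T/U_s<1.45$.

(c) Define
\begin{equation}
\tau_\rho=\frac{\rho+1}{2\pi}
+\frac{\ln[2(1-e^{-2\pi})\sqrt\rho\,]}{4\pi^2}.
\label{eq:tau}
\end{equation}
For every $\epsilon>0$ and all sufficiently large integers $\rho$, the
transition is first order for $T/U_s<\tau_\rho-\epsilon$ and continuous for
$\tau_\rho+\epsilon<T/U_s\le\rho^2/28$.
\end{theorem}

The lower point in (b) agrees with the numerical value of Ref.~\cite{HeYi}.
The upper one has $\mu>0$ and $U_c\approx0.8U_s$, so on heating through it the
transition becomes first order again, inside the stable range of couplings.

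The origin of Eq.~(\ref{eq:tau}) is a competition between two exponentially
small terms. A continuous, untruncated Gaussian has $\kappa_4=0$. The
discreteness of $n$ adds a positive term governed by $e^{-2\pi^2T/U_s}$, and
the constraint $n\ge0$ adds a negative one governed by
$e^{-(\rho+1)^2U_s/2T}$. The exponents balance at $T=(\rho+1)U_s/2\pi$.

\section{Critical scaling and universality classes of the CDW transition}

Theorem~\ref{thm:main} shows that only a neighborhood of $\phi=0$ matters near
a point with $\kappa_4\le0$ and $U_l=U_c$. The expansion (\ref{eq:chi})
therefore gives the exact leading behavior. Put
$\Delta=\kappa_2-T/(2U_l)$, which vanishes linearly at $U_c$, and note that
$\phi=\kappa_2y$ there. Minimizing Eq.~(\ref{eq:Omega}) at fixed $T$ and $\mu$
gives, as $\Delta\to0^+$,
\begin{equation}
|\bar\phi|\simeq\kappa_2\Big(\frac{6\Delta}{|\kappa_4|}\Big)^{1/2}
\quad(\kappa_4<0),\qquad
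|\bar\phi|\simeq\kappa_2\Big(\frac{120\Delta}{|\kappa_6|}\Big)^{1/4}
\quad(\kappa_4=0).
\end{equation}
On the first-order side of a tricritical point, maximizing $\chi$ gives a jump
of the order parameter asymptotic to $\kappa_2(15\kappa_4/|\kappa_6|)^{1/2}$.
Along a path on which $\kappa_4$ vanishes linearly, this is the square-root
law fitted in Ref.~\cite{HeYi}. It is a tricritical law, although its exponent
coincides with the Ising one.

Exponents alone can hide the difference between the two classes. If $\mu$ is
adjusted to keep the density $\kappa_1+\kappa_3y^2/2+\cdots$ fixed in the
ordered phase, stationarity gives
$\Delta\simeq(\kappa_3^2/2\kappa_2-\kappa_4/6)y^2$, with the cumulants taken
at the transition. For $\kappa_3\ne0$ the exponent $1/4$ then turns into
$1/2$, an instance of Fisher renormalization \cite{Fisher}.

The fluctuations at $U_c$ do distinguish the classes. Given the occupations,
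$\phi$ is Gaussian with mean $\Theta$ and variance $T/(2U_lL)$, so $\phi$ and
$\Theta$ agree on the scales $L^{-1/4}$ and $L^{-1/6}$. By
Theorem~\ref{thm:main}, Laplace's method applies as in Ref.~\cite{EN}. The
following variables converge, with all moments, to the stated densities:
\begin{align}
Y=L^{1/4}\Theta/\kappa_2:&\quad\propto e^{-|\kappa_4|Y^4/24}&&(\kappa_4<0),\\
Y=L^{1/6}\Theta/\kappa_2:&\quad\propto e^{-|\kappa_6|Y^6/720}&&(\kappa_4=0).
\end{align}
Consequently,
\begin{equation}
\lim_{L\to\infty}\frac{\langle\Theta^4\rangle}{\langle\Theta^2\rangle^2}=
\begin{cases}
\Gamma(\frac14)\Gamma(\frac54)/\Gamma(\frac34)^2=2.188\ldots,&\kappa_4<0,\\[2pt]
\Gamma(\frac16)\Gamma(\frac56)/\Gamma(\frac12)^2=2,&\kappa_4=0.
\end{cases}
\label{eq:binder}
\end{equation}
The first value is that of the periodic Ising model above four dimensions
\cite{BZJ}. The second belongs to the mean-field tricritical class. No other
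critical behavior occurs at the onset of CDW order.

\section{Conclusions}

At zero hopping, the number statistics of one site decide the order and the
universality class of the CDW transition at every temperature and filling.
These statistics can be measured with the cavity interaction switched off. At
unit filling the criterion confirms the known end of the first-order line,
identifies it as tricritical, and predicts a second tricritical point near
$T=1.4U_s$. Our results concern the boundary of the homogeneous phase in the
grand canonical ensemble. We have not treated hopping or transitions between
different CDW states, and we have not proved that the number of tricritical
points at an integer filling is exactly two.

\appendix

\section{Proof of the criterion by comparison of moments}\label{app:proof}

For an even, strictly positive law $P$ on $\mathbb Z$ with Gaussian tails,
write $m_k$ for its moments and $M$ for its moment generating function. Define
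\begin{equation}
s=\frac{m_4}{3m_2},\qquad K_d=\ln\frac{P(d)^2}{P(d-1)P(d+1)} .
\end{equation}
We call $K_d$ the curvature. Tildes mark the same quantities for a second law
$\tilde P$, and $\delta_d=\ln[P(d)/\tilde P(d)]$. The second difference of
$\delta$ at $d$ is $\tilde K_d-K_d$. Since $3s$ is the mean of $d^2$ under the
weights $d^2P(d)$, we have $s\ge\tilde s$ if $\delta$ is nondecreasing on
$d\ge1$, and $s\le\tilde s$ if it is nonincreasing. A sequence is unimodal if
it is first nondecreasing and then nonincreasing; either part may be empty.

\subsection{Three lemmas}

The first lemma is a version of the classical sign-change method \cite{KS}.

\begin{lemma}\label{lem:comp}
Let $s=\tilde s$ and $C=m_2/\tilde m_2$. Suppose that (i) $\delta$ is unimodal
on $d\ge1$, or that (ii) $C\ge1$ and $\delta_{d+1}-\delta_d$ is unimodal on
$d\ge0$. Then $m_{2k}\le C\tilde m_{2k}$ for all $k\ge1$, and $\delta$ is not
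strictly convex on $d\ge1$. If $\delta$ is unimodal on $d\ge0$ and
$\delta_0\le\delta_1$, then $C\ge1$.
\end{lemma}

\emph{Proof.} Put $D=P-C\tilde P$ and $t=d^2$, so that $\sum D=1-C$ and
$\sum Dt=\sum Dt^2=0$. If $D$ vanishes on $d\ge1$, all claims are immediate.
Otherwise the last two equations force at least two sign changes on $d\ge1$.

In case (i) the signs on $d\ge1$ are $(-,+,-)$. Choose $0<t_1<t_2$ separating
them and set $t_0=0$. If $\delta$ is unimodal on $d\ge0$, then also
$D(0)\le0$, and
\begin{equation}
t_1t_2(1-C)=\sum D\,(t-t_1)(t-t_2)
\label{eq:quad}
\end{equation}
is nonpositive. This proves the last claim.

In case (ii) the signs on $d\ge0$ cannot contain $(-,+,-,+)$, and
Eq.~(\ref{eq:quad}) excludes the pattern $(+,-,+)$. The pattern is therefore
$(-,+,-)$, with $t_i$ as before, or $(+,-,+,-)$, with separating points
$0<t_0<t_1<t_2$.

In all cases $(-,+,-)$ occurs on $d\ge1$, which excludes convexity, and
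$D\prod_i(t-t_i)\le0$. For $k\ge3$ let $R$ be the quadratic that interpolates
$t^k$ at $t_0,t_1,t_2$. Then $t^k-R(t)=h(t)\prod_i(t-t_i)$, where the
polynomial $h$ has nonnegative coefficients. Hence
\[
\sum Dt^k\le\sum DR=t_0t_1t_2h(0)(1-C)\le0.\qquad\square
\]

\begin{lemma}\label{lem:curv}
Let $P$ be the law of $n-n'$. Then all $K_d\ge0$ and $K_0+K_1>0$. For $d\ge1$
one has $K_d\le K_{d+2}<b$, and $K_d\to b$. Moreover, either $K_0\le K_2$ or
$K_1\le K_2\le K_3\le\cdots$.
\end{lemma}

Our reference laws are
\begin{equation}
\tilde P_{a,\eta}(d)\propto\exp\Big[-\frac{ad^2}{4}+\frac\eta2(-1)^d\Big],
\qquad a>0,\quad|\eta|\le a/4 .
\end{equation}
Their curvature is $a/2+2\eta(-1)^d$. They are thus exactly the even laws with
a constant curvature $K_e\ge0$ at even $d$ and a constant curvature $K_o\ge0$
at odd $d$, where $a=K_e+K_o$. Completing the square shows that
$\tilde M(y)e^{-y^2/a}$ is positive and periodic.

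\begin{lemma}\label{lem:ref}
Every reference law has one of the following properties:

(A) $\tilde M'(y)\le\tilde m_2\,y\,e^{\tilde sy^2/2}$ for $y\ge0$, and
$\tilde m_6<15\tilde m_2\tilde s^2$;

(B) $\tilde M(y)<e^{\tilde m_2y^2/2}$ for $y\ne0$, and $\tilde s<\tilde m_2$.

For $\eta=0$, property (A) holds and $\tilde m_2<2/a\le\tilde s$.
\end{lemma}

The function $\tilde M'/(\tilde m_2y)$ in (A) is the moment generating function
of the zero-bias transform \cite{GR}. Lemmas~\ref{lem:curv} and \ref{lem:ref}
are proved in Appendices~\ref{app:curv} and \ref{app:ref}.

\subsection{Proof of Theorem~\ref{thm:main}(a) and (b)}

Let $P$ be the law of $n-n'$, whose even cumulants are $2\kappa_j$. Then
$m_2=2\kappa_2$, and the hypothesis $\kappa_4\le0$ reads $s\le m_2$. We first
find a reference law to which Lemma~\ref{lem:comp} applies with $C\ge1$.

Suppose $K_0\le K_2$. Move $(K_e,K_o)$ along the polygonal path
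\[
(K_0,K_1)\to(K_2,K_1)\to(K_2,K_3)\to(K_4,K_3)\to\cdots\to(b,b).
\]
By Lemma~\ref{lem:curv}, at each point of the path $\tilde K_d-K_d$ is
nonnegative from $d=0$ up to some index and nonpositive afterwards. Also
$\delta_1-\delta_0=(K_e-K_0)/2\ge0$. Hence $\delta$ is unimodal on $d\ge0$. It
is nonincreasing at the start of the path and nondecreasing at its end. By
continuity, $\tilde s=s$ at some point. There Lemma~\ref{lem:comp}(i) applies
and $C\ge1$.

Suppose instead that $K_1\le K_2\le\cdots$, and take $\eta=0$. We have
$\tilde s\to\infty$ as $a\to0$ and $\tilde s\to1/3$ as $a\to\infty$. Since
$s>1/3$, some $a$ gives $\tilde s=s$. Then $\tilde m_2<\tilde s\le m_2$, so
$C>1$. The second differences $a/2-K_d$ are nonincreasing for $d\ge1$, so
Lemma~\ref{lem:comp}(ii) applies.

In both cases $a<2b$, since otherwise $\delta$ would be strictly convex on
$d\ge1$. For $y\ne0$ we now have
\begin{equation}
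M(y)-1\le C[\tilde M(y)-1]<e^{m_2y^2/2}-1 .
\label{eq:chain}
\end{equation}
The first inequality is Lemma~\ref{lem:comp}. Under (A), whose bound is strict
for small $y>0$, integration gives $C(\tilde M-1)<m_2(e^{sy^2/2}-1)/s$. The
second inequality then follows from $s\le m_2$. Under (B), it follows from
$C(e^u-1)\le e^{Cu}-1$.

Equation (\ref{eq:chain}) gives $\chi(y)<\kappa_2$. Letting $y\to\infty$ in its
second inequality gives $\kappa_2\ge1/a>1/(2b)=\chi(\infty)$. This proves (a).

If $\kappa_4=0$, then $\tilde s=m_2\ge\tilde m_2$, which excludes (B). Hence
$m_6\le C\tilde m_6<15m_2^3$, and $2\kappa_6=m_6-15m_2^3<0$. This proves (b).

\section{Curvature of the occupation difference}\label{app:curv}

\subsection{Monotonicity in steps of two}

Summing over $\min(n,n')$ gives
\begin{equation}
P(d)\propto e^{-bd^2/4}\,r(x-|d|/2),\qquad r(c)=\sum_{j\ge0}e^{-b(j-c)^2}.
\label{eq:P}
\end{equation}
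The law $P$ is a convolution of log-concave sequences, so $K_d\ge0$. Also
$K_0+K_1=\ln[P(0)/P(2)]>b$, because $r(x)>r(x-1)$.

Let $\varpi_c(j)\propto e^{-b(j-c)^2}$ on $j\ge0$ have mean $g(c)$, variance
$V(c)$ and third cumulant $S(c)$. Then $g'=2bV$, $V'=2bS$ and
$(\ln r)''=4b^2V-2b$. For $d\ge1$ it follows that
\begin{equation}
K_d=b-b^2\int_{-1}^1(1-|t|)\,V\Big(x-\frac{d-t}{2}\Big)dt .
\label{eq:K}
\end{equation}
Thus $K_d<b$ and $K_d\to b$.

To obtain $K_d\le K_{d+2}$ it suffices to show $V(c-1)\le V(c)$. Conditioned on
$j\ge1$, the variable $j-1$ has law $\varpi_{c-1}$. With $p_0=\varpi_c(0)$,
$g_1=g(c-1)$ and $V_1=V(c-1)$, this gives
\[
g(c)=(1-p_0)(1+g_1),\qquad V(c)-V_1=p_0\,[\,g(c)(1+g_1)-V_1\,].
\]
The difference between a log-concave law on $j\ge0$ and the geometric law of
equal mean has signs $(-,+,-)$, so $V_1\le g_1(1+g_1)$. Since $g(c)\ge g_1$,
the bracket is nonnegative.

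\subsection{Estimates for the untruncated Gaussian}

Let $w(j)=e^{-(j-c)^2/2\tau}/\vartheta(c)$ be a normalized law on all of
$\mathbb Z$, with cumulants $k_i$. With $\Lambda=e^{-2\pi^2\tau}$, Poisson
summation and Jacobi's product formula give
\begin{equation}
\vartheta=\sqrt{2\pi\tau}\sum_{l\in\mathbb Z}\Lambda^{l^2}\cos2\pi lc,\qquad
\ln\vartheta=\mathrm{const}
+\sum_{l\ge1}\frac{2(-1)^{l+1}\Lambda^l\cos2\pi lc}{l(1-\Lambda^{2l})} .
\label{eq:theta}
\end{equation}
We use these for $\tau\ge\tau_0=1/(2\ln4)$, where $\Lambda<8.1\times10^{-4}$.
Then $\vartheta$ is within $0.2\%$ of $\sqrt{2\pi\tau}$. Since
$k_i=\tau^i\partial_c^i(\ln\vartheta+c^2/2\tau)$, we have
\begin{equation}
|k_1-c|\le\epsilon_1,\quad|k_2-\tau|\le\epsilon_2,\quad|k_3|\le\epsilon_3,
\quad|k_4|\le\epsilon_4,\qquad\epsilon_i=2.02\,(2\pi\tau)^i\Lambda .
\label{eq:eps}
\end{equation}
Each $\epsilon_i$ decreases with $\tau$ in this range. We also write
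$F=\sum_{j\ge0}w(j)$, which increases with $c$, and
\[
f_i=\sum_{j<0}w(j)(k_1-j)^i,\qquad X_1=k_1+1,\qquad\xi=c+1 .
\]
In the rest of this appendix $\tau=1/(2b)$, so that $r=\vartheta F$.

\subsection{The region where $K_0\le K_2$}

Put $q=e^{-b}$, $z=e^{\beta\mu}$ and
\[
Y_d=\frac1{\varpi_{x-d/2}(0)}=\sum_{j\ge0}q^{j(j-1)}(z^2q^d)^j .
\]
Since $r(c-1)/r(c)=1-\varpi_c(0)$, Eq.~(\ref{eq:P}) gives
$K_2-K_0=2\ln(1-1/Y_0)-\ln(1-1/Y_1)$. This is nonnegative if
$Y_1\le Y_0^2/(2Y_0-1)$, and in particular if $Y_0-2Y_1\ge-1/2$. The last
condition holds in two regions.

If $b\ge\ln4$ and $x\ge1/2$, then $q\le1/4$ and $z\ge1$, so
\[
Y_0-2Y_1=-1+\sum_{j\ge1}q^{j(j-1)}z^{2j}(1-2q^j)\ge-\tfrac12 .
\]
If $b\le\ln4$ and $b(x-1/4)\ge0.7$, then
\[
\frac{Y_0}{Y_1}=e^{b(x-1/4)}\frac{r(x)}{r(x-1/2)}\ge0.996\,e^{0.7}>2 .
\]

\subsection{The remaining region}

It remains to treat $x\le1/2$, and the region $\tau\ge\tau_0$,
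$x\le1/4+1.4\tau$. We show that $S(c)\ge0$ for all $c\le x$ there. By
Eq.~(\ref{eq:K}), this gives $K_1\le K_2\le\cdots$. The continuum analogue of
$S\ge0$ is due to Sampford \cite{Sampford}.

For $c\le1/2$ the law $\varpi_c$ is nonincreasing. It is therefore a mixture of
uniform laws on $\{0,\dots,\ell\}$ with a random $\ell$ (Khinchine's
representation). The law of total cumulance gives
$S=\frac14\langle(\ell+1)(\ell-\langle\ell\rangle)^2\rangle\ge0$.

Now consider the wedge $\tau\ge\tau_0$, $1/2\le c\le1/4+1.4\tau$. The function
$r/\sqrt\tau$ solves the heat equation. Hence $u=\partial_c^3\ln r=S/\tau^3$
satisfies
\[
\partial_\tau u=\tfrac12u''+(\ln r)'u'+3(\ln r)''u .
\]
The coefficients are bounded on bounded parts of the wedge. By the parabolic
maximum principle, it suffices to check $S\ge0$ on the boundary. The side
$c=1/2$ has been treated.

On the bottom and on the slanted side, $\xi\ge3/2$ and $\xi^2\ge6.23\tau$.
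Equation (\ref{eq:eps}) gives $X_1\ge0.997\xi$ and
$k_2\le1.024\tau\le0.166X_1^2$. Cantelli's inequality gives
$1/F\le1+k_2/X_1^2$, so $3k_2/F\le0.581X_1^2$. Under $\varpi_c$, the first three
moments of $j-k_1$ are $f_1/F$, $(k_2-f_2)/F$ and $(k_3+f_3)/F$. Therefore
\begin{equation}
FS\ge k_3+f_3-\frac{3k_2f_1}{F}
\ge\frac{0.41\,\xi^3e^{-\xi^2/2\tau}}{\sqrt{2\pi\tau}}-\epsilon_3 .
\label{eq:skew}
\end{equation}
In the last step every $j<0$ contributes positively, and we kept only $j=-1$.

At the corner $\tau=\tau_0$, $\xi=5/4+1.4\tau_0$, the first term on the right
exceeds $0.020$, while $\epsilon_3<0.0191$. On the bottom the first term
decreases with $\xi$, so it is smallest at this corner. Along the slanted side,
the logarithm of the ratio of the two terms has $\tau$ derivative at least
$2\pi^2-0.98-3.5/\tau>0$. Thus $S\ge0$ on the whole boundary, which completes
the proof of Lemma~\ref{lem:curv}.

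\section{Bounds for the reference laws}\label{app:ref}

We drop the tildes and put $v=2/a$, $\theta=\pi vy$, $A=\pi^2v$ and
$\lambda=e^{-\pi^2/a}$. Poisson summation gives
\[
M(y)=e^{vy^2/2}\frac{N(y)}{N(0)},\qquad N(y)=\frac12+\sum_{k\ge1}c_k\cos k\theta,
\]
where $c_k=\lambda^{k^2}$ for even $k$ and $c_k=\lambda^{k^2}\tanh(\eta/2)$ for
odd $k$. Define
\begin{align*}
W(y)&=N''(y)-N''(0)=(\pi v)^2\sum_kc_kk^2(1-\cos k\theta),\\
J[W]&=v\int_0^y(y-t)W(t)\,dt+\frac1y\int_0^yW(t)\,dt-\frac{W''(0)y^2}{6}.
\end{align*}
The function $\Psi=vN+N'/y=N(0)e^{-vy^2/2}M'/y$ then obeys the identity
\[
\Psi(y)=\Psi(0)\big[1+(s-v)y^2/2\big]+J[W].
\]
Since $1+t\le e^t$, property (A) follows if $J[W]\le0$ for all $y>0$ and the
$y^4$ coefficient of $J[W]$ is negative.

Let $H(\theta)=\cos\theta-1+\theta^2/2\ge0$. The Cusa-Huygens inequality
$3\sin\theta\le\theta(2+\cos\theta)$ for $\theta\ge0$ says that
$(\theta H'-4H)'\le0$. Hence $H/\theta^4$ decreases, and
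$\int_0^\theta H\ge\theta H(\theta)/5$. Direct integration now gives
\begin{equation}
J[1-\cos k\theta]=\frac{H(k\theta)}{Ak^2}-\frac1{k\theta}\int_0^{k\theta}H
\le\Big(\frac1{Ak^2}-\frac15\Big)H(k\theta).
\label{eq:J}
\end{equation}

\subsection{The case $\eta\ge0$, $a\le3.9$}

Here $A>5$ and all $c_k\ge0$, with $c_2>0$. Equation (\ref{eq:J}) gives (A).

\subsection{The case $\eta\le0$, $a\le8$}

Put $u=1-\cos\theta$ and $\alpha=\sum_kc_kk^4$. The Chebyshev polynomials obey
$|T_k'|\le k^2$ and $|T_k''|\le k^2(k^2-1)/3$ on $[-1,1]$. Hence
\[
k^2u-\tfrac16k^2(k^2-1)u^2\le1-\cos k\theta\le k^2u ,
\]
with equality on the left for $k=2$. Since $\lambda<0.292$, we have
$\alpha\le17\lambda^4$ and
$\sum_{k\ \mathrm{odd}}|c_k|k^4(k^2-1)/6<\lambda^4$. It follows that
\begin{equation}
W\le(\pi v)^2(\alpha u-7\lambda^4u^2),
\label{eq:W}
\end{equation}
and both sides have the same second derivative at $y=0$.

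If $\alpha<0$, then $W\le0$ and $W''(0)<0$. Thus
$N(y)<N(0)+N''(0)y^2/2$ for $y\ne0$, and the fourth derivative of $\ln N$ at
zero is negative. Since $m_2=v+N''(0)/N(0)$, this gives (B).

If $\alpha\ge0$, write
\[
\alpha u-7\lambda^4u^2=0.2\alpha\,[(1-\cos\theta)+(1-\cos2\theta)]
-(7\lambda^4-0.4\alpha)u^2 .
\]
We have $A>2$ and $H(2\theta)=4H(\theta)+2u^2\ge4H(\theta)$. By
Eq.~(\ref{eq:J}), $J$ of the square bracket is at most $(2/A-1)H(\theta)\le0$.
Also $7\lambda^4>0.4\alpha$, and $J[u^2]$ is nonnegative with a positive $y^4$
coefficient. As $J$ is monotone in $W$ at fixed $W''(0)$, Eq.~(\ref{eq:W})
gives (A). This includes $\eta=0$, where $\alpha>0$.

\subsection{The case $\eta\le0$, $a\ge8$}

Since $s\ge1/3$, comparison of Taylor coefficients reduces (A) to
\[
m_{2k+2}/m_2<G_k\equiv(2k+1)!!/3^k\qquad(k\ge2).
\]
Here $P(d)/P(1)\le e^{-2(d^2-1)}$ for $d\ge1$, so
\[
m_{2k+2}/m_2\le1+\sum_{d\ge2}d^{2k+2}e^{-2(d^2-1)} .
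\]
For $k=2$ this is below $1.2<G_2$. For $k\ge3$, use
$d^{2k}e^{-3d^2/2}\le(2k/3e)^k$ and $\sum_{d\ge2}d^2e^{2-d^2/2}<5$. Stirling's
bound and $(2k+1)!!\ge\frac{35}{16}2^kk!$ give $G_k>9(2k/3e)^k$. Also
$G_k\ge35/9$. Hence $m_{2k+2}/m_2<(\frac9{35}+\frac59)G_k<G_k$.

Property (A) is now established for $\eta=0$ and all $a$. Its limit
$y\to\infty$ gives $s\ge v$, while $N''(0)<0$ gives $m_2<v$. This is the last
statement of Lemma~\ref{lem:ref}.

\subsection{The case $\eta>0$, $a\ge3.9$}

We compare $P_{a,\eta}$ with $P_{a-4\gamma,0}$ for $\eta/7\le\gamma\le\eta/3$.
Up to a constant, $\delta_d=\eta(-1)^d/2-\gamma d^2$. This is nonincreasing on
$d\ge2$, hence unimodal on $d\ge1$. If the two laws have equal $s$ for some
$\gamma$, Lemma~\ref{lem:comp}(i) transfers (A) to $P_{a,\eta}$. At
$\gamma=\eta/3$ the sequence $\delta$ is nonincreasing on $d\ge1$, so
$s(P_{a,\eta})\le s(P_{a-4\gamma,0})$. It remains to prove the opposite
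inequality at $\gamma=\eta/7$.

Put $a'=a-4\eta/7\ge6a/7>3.34$. For $0\le t\le1$ consider the laws
$\nu_d\propto d^2e^{-a'd^2/4+t\delta_d}$ on $d\ge1$. The $t$ derivative of their
mean of $d^2$ is
\[
\sum_{i<j}\nu_i\nu_j(j^2-i^2)(\delta_j-\delta_i)
\ge\frac\eta7\Big[12\nu_1\nu_2-\sum_{j\ge3}(j^2-1)(j^2+3)\nu_j\Big].
\]
Here we used $\delta_2-\delta_1=4\eta/7$ and
$\delta_i-\delta_j\le\delta_2-\delta_j\le(j^2+3)\eta/7$. For $j\ge3$ we have
$\nu_j/\nu_2\le(j^2/4)e^{-a'(j^2-4)/4}$, so the last sum is below $3.4\nu_2$.
Together with $\nu_2/\nu_1\le4e^{-a/2}<0.57$, these bounds give $\nu_1>1/2$.
The derivative is therefore positive, which completes the proof of
Lemma~\ref{lem:ref}.

\section{Sign of the fourth cumulant at fixed filling}\label{app:fill}

\subsection{High, low and intermediate temperatures}

For fixed $z=e^{\beta\mu}<1$ and $b\to0$, the law $p$ converges with all
moments to a geometric law. By monotonicity in $z$, fixed filling implies
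$z\to\rho/(1+\rho)$. The limit has $\kappa_4=\kappa_2(1+6\kappa_2)>0$.

For integer $\rho$ and large $b$, monotonicity of the mean gives
$\rho-1/2\le x\le\rho$. For $j\ge1$ we then have $p(\rho+j)\le e^{-bj^2/2}$ and
$p(\rho-j)\le e^{-bj(j-1)/2}$. The filling condition gives
$p(\rho-1)=O(e^{-b/2})$, so $\kappa_2\to0$ uniformly in $\rho$. Since $n-\rho$
is an integer, $\kappa_4\ge\kappa_2-3\kappa_2^2>0$.

For intermediate temperatures we use Eqs.~(\ref{eq:theta}) and (\ref{eq:eps})
with $c=x$ and $\tau=T/U_s$. We have $\kappa_4=k_4-B''''$, where
$B=-\ln F=\sum_{l\ge1}f_0^l/l$ and primes denote derivatives in $\beta\mu$. The
function $B$ is a positive combination of products $w(j_1)\cdots w(j_l)$ with
all $j_i<0$. Four derivatives multiply such a product by
\begin{equation}
X^4-6lk_2X^2+3l^2k_2^2+4lk_3X-lk_4,\qquad X=\sum_i(k_1-j_i)\ge lX_1 .
\label{eq:poly}
\end{equation}
If $\tau\ge1/2$ and $\xi^2\ge7\tau$, Eq.~(\ref{eq:eps}) gives
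$lk_2\le0.144X^2$ and $|4lk_3X|+|lk_4|\le0.004X^4$. The factor
(\ref{eq:poly}) is then at least $0.19X^4$. Keeping only $l=1$, $j_1=-1$, we get
\begin{equation}
\kappa_4\le\epsilon_4-\frac{0.18\,\xi^4e^{-\xi^2/2\tau}}{\sqrt{2\pi\tau}} .
\label{eq:neg}
\end{equation}
On the curve $\xi^2=7\tau$, $\tau\ge1/2$, this is below
$0.011-0.1\tau^{3/2}<0$. The filling along this curve starts below $0.91$ and
tends to infinity, so it takes every value $\rho\ge1$. This proves
Theorem~\ref{thm:fill}(a).

\subsection{Unit filling}

With $q=e^{-b}$ we have $p(n)\propto q^{n(n-1)/2}z^n$, and $\rho=1$ reads
\[
qz^2+2q^3z^3+3q^6z^4+4q^{10}z^5+\cdots=1 .
\]
The left side increases with $z$. Direct summation of the terms with $n\le8$
gives
\[
\begin{array}{c|c|c|c|c|c}
q&T/U_s&z&\kappa_2&\langle(n-1)^4\rangle&\kappa_4\\\hline
0.079&0.39396&3.48276&0.37384&0.42007&+0.0008\\
0.080&0.39593&3.45957&0.37560&0.42288&-0.00035\\
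0.48&1.3625&1.1315&0.8389&2.095&-0.017\\
0.50&1.4427&1.0943&0.8614&2.243&+0.017
\end{array}
\]
In each row $p(9)<10^{-10}$ and later weights fall by more than a factor of
$100$ per step. The omitted terms therefore change these moments by less than
$10^{-6}$. The two sign changes prove Theorem~\ref{thm:fill}(b).

\subsection{Large integer filling}

Let $\rho\to\infty$ through integers. Small $\tau$ was treated uniformly above.
For $\tau$ in a compact subset of $(0,\infty)$, we have $x-\rho\to0$, and
$n-\rho$ converges with all moments to a centered discrete Gaussian. Its fourth
cumulant is positive by the last statement of Lemma~\ref{lem:ref}.

Now let $\tau\to\infty$ with $\tau\le\rho^2/28$. The mean of $p$ is
$k_1+f_1/F$, and $f_1\le k_2/X_1$. At $x=\rho/2$ the mean is thus at most
$k_1+0.17X_1<\rho$, while at $x=\rho$ it exceeds $\rho$. Hence $\rho/2<x<\rho$
and $\xi^2\ge7\tau$. If $\tau\ge\rho$, then $\xi^2/2\tau\le2\tau$, and
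Eq.~(\ref{eq:neg}) gives $\kappa_4<0$.

If $\tau\le\rho$, then $f_0$ and $f_1$ are exponentially small in $\rho$, so
$x-\rho\to0$. The factor (\ref{eq:poly}) equals $[1+o(1)]X^4$, and the terms
with $l\ge2$ are smaller than those with $l=1$ by a factor $O(f_0)$. With
Eq.~(\ref{eq:theta}), this yields
\[
\kappa_4=[2+o(1)](2\pi\tau)^4e^{-2\pi^2\tau}
-\frac{1+o(1)}{\sqrt{2\pi\tau}}\sum_{j\ge1}(x+j)^4e^{-(x+j)^2/2\tau}.
\]
The logarithm of the ratio of the first term to the second is
$(x+1)^2/2\tau-2\pi^2\tau+O(\ln\rho)$. It is positive when $\tau/\rho$ stays
below $1/2\pi$ by a fixed amount, and negative when it stays above by a fixed
amount. When $\tau/\rho\to1/2\pi$, the sum becomes geometric with ratio
$e^{-2\pi}$, and the logarithm equals
\[
\frac{(\rho+1)^2}{2\tau}-2\pi^2\tau+\ln[2(1-e^{-2\pi})\sqrt\rho\,]+o(1).
\]
The explicit part has slope below $-2\pi^2$ in $\tau$ and is $o(1)$ at
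$\tau=\tau_\rho$. This gives the claimed signs of $\kappa_4$. Since $x>0$
throughout, Theorem~\ref{thm:main} turns them into Theorem~\ref{thm:fill}(c).

\end{document}
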